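\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.10in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autfl}{\operatorname{Aut}_{\mathrm{fl}}}
\newcommand{\Autvfl}{\operatorname{Aut}_{\omega,\mathrm{fl}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
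\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[Sharp flow bounds for tame sets]{Sharp Flow Bounds for Tame Discrete Sets on Affine Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Dvorsky proved that $G/H$, with $G$ complex semisimple and $H$ connected reductive, is a Rosay--Rudin space. He showed that six complete holomorphic flows send any sufficiently sparse sequence to a fixed sequence, and that two flows realize any injective self-map of that sequence. We lower both numbers to one and allow every reductive subgroup $H$, including finite ones. Without any sparseness assumption, two flows realize every injection between tame sets. All these flows are conjugate to one fixed flow, and the results also hold in the volume-preserving category. There the bound two is sharp: on $\SL_2/T$ we construct a bijection between tame sets that no single volume-preserving flow realizes, nor any flow with a nonconstant first integral. The two-flow bound holds on every Rosay--Rudin space and on every Stein manifold of dimension at least two with the density or volume density property.
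\end{abstract}
\maketitle

\section{Introduction}

On many Stein manifolds with large automorphism groups, an injection between tame discrete sets extends to a holomorphic automorphism. The usual constructions produce the extension as a composition of flows, each of which corrects part of the data. We study how many flows are needed. On affine homogeneous spaces of semisimple groups, one flow suffices when the union of the two sets is tame, and two flows always suffice. For volume-preserving flows the second bound cannot be lowered.

Tame sets in $\C^n$ are due to Rosay and Rudin \cite{RosayRudin}. We use the intrinsic versions of Winkelmann \cite{WinkelmannStein} and of Andrist and Ugolini \cite{AndristUgolini}.

Manifolds and semisimple groups are connected, varieties are complex, discrete sets are closed, and $\N=\{1,2,\ldots\}$. The group of holomorphic automorphisms of $X$ is $\Aut(X)$, and $\Aut(X,\omega)$ is the subgroup preserving a holomorphic volume form $\omega$. An \emph{exhaustion} is a proper continuous function $X\to[0,\infty)$.

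\begin{definition}
Let $\Gamma\subseteq\Aut(X)$ be a subgroup. An infinite discrete set $D\subset X$ is \emph{$\Gamma$-tame} if, for every family of compact sets $C_x\subset X$, $x\in D$, some $\Phi\in\Gamma$ satisfies $\Phi(x)\notin C_x$ for all $x\in D$. It is \emph{strongly $\Gamma$-tame} if each injection $D\to D$ is the restriction of an element of $\Gamma$. The prefix is dropped for $\Gamma=\Aut(X)$.
\end{definition}

The first notion is Winkelmann's weak tameness, and it follows from the second. It passes to infinite subsets and to images under $\Gamma$.

A \emph{flow map} is the time-one map of a holomorphic vector field that is complete in complex time. A \emph{first integral} of a field is a nonconstant holomorphic function on $X$ that the field annihilates.

\begin{definition}\label{def:RRgroup}
A subgroup $\Gamma\subseteq\Aut(X)$ is an \emph{RR-group} if it has the following two properties.
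\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em]
\item Each injection between $\Gamma$-tame sets extends to an element of $\Gamma$.
\item There are compact sets $B_1\subset B_2\subset\cdots$, whose interiors cover $X$, such that every infinite set $D$ with $\#(D\cap B_n)\le n$ for all $n$ is $\Gamma$-tame.
\end{enumerate}
\end{definition}

By \cite[Definition~2.1 and Theorem~2.2(i)]{WinkelmannRR}, $X$ is a \emph{Rosay--Rudin space}, or RR-space, exactly when $\Aut(X)$ is an RR-group and some nonzero complete field on $X$ has a first integral.

\subsection{The main theorem}
The closest earlier result is due to Dvorsky \cite{Dvorsky}. He proved that $G/H$ is an RR-space when $G$ is semisimple and $H\ne G$ is connected reductive. He constructed a sequence $p_m$ to which every sufficiently sparse sequence is sent by at most six flow maps, and whose injective self-maps are realized by two. His flows preserve the invariant volume form. His argument covers disconnected $H$ when the effective stabilizer has positive dimension. It leaves open the case of finite nontrivial stabilizers, and it gives no bound on the number of flows for a general tame set. The RR property of character-free groups and of Danielewski surfaces had been proved by Winkelmann \cite{WinkelmannGroups,WinkelmannRR}, and the existence of strongly tame sets on $G/H$ by Andrist and Ugolini \cite{AndristUgoliniHom}.

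A \emph{$\Gamma$-conjugate} of an automorphism $\tau$ is a map $\Theta\tau\Theta^{-1}$ with $\Theta\in\Gamma$. If $\tau$ is the flow map of $W$, this is the flow map of $\Theta_*W$.

\begin{maintheorem}\label{thm:main}
Let $G$ be a complex semisimple algebraic group, let $H$ be any closed reductive subgroup, and suppose that $X=G/H$ has positive dimension. Let $\Gamma$ be $\Aut(X)$, or $\Aut(X,\omega)$ for a $G$-invariant algebraic volume form $\omega$. Then $X$ is an RR-space and $\Gamma$ is an RR-group. Moreover, there is a complete holomorphic field $W$, which has a first integral and preserves every $G$-invariant volume form, whose flow map $\tau$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $(p_m)$ enumerate any $\Gamma$-tame set, and let $\rho$ be any exhaustion. There are thresholds $R_1=0<R_2<R_3<\cdots\to\infty$ such that, for every sequence of distinct points $x_m$ with $\rho(x_m)>R_m$ for $m\ge2$, a single $\Gamma$-conjugate $\Phi$ of $\tau$ satisfies
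\[
 \Phi(x_m)=p_m\qquad(m\ge1).
\]
\item If $D\cup E$ is $\Gamma$-tame, every injection $D\to E$ extends to a single $\Gamma$-conjugate of $\tau$. This applies in particular to all injective self-maps of all $\Gamma$-tame sets.
\item Every injection between two $\Gamma$-tame sets extends to a product of two $\Gamma$-conjugates of $\tau$.
\end{enumerate}
\end{maintheorem}

Parts (a) and (b) replace the bounds six and two of \cite{Dvorsky} by one, which is the least possible value. For $\Gamma=\Aut(X,\omega)$ all the flows involved preserve $\omega$. The next theorem shows that, for such flows, the bound in (c) is also the best one valid for all $X$. In particular, the hypothesis on $D\cup E$ in (b) cannot be omitted.

\begin{maintheorem}\label{thm:sharp}
Let $p$ be a nonconstant polynomial with simple roots, and put
\[
 X=\{(x,y,z)\in\C^3:xy=p(z)\},\qquad \omega=\frac{dx\wedge dz}{x}.
\]
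There is a bijection $f$ between two $\Aut(X,\omega)$-tame sets with the following property. If a complete holomorphic field preserves $\omega$, or more generally has a first integral, then its flow map does not extend $f$.
\end{maintheorem}

For $p(z)=z$ the surface is $\C^2$. For $p(z)=z^2+1$ it is $\SL_2/T$, with $T$ a maximal torus, and $\omega$ is the invariant form.

\subsection{Beyond homogeneous spaces}
A manifold has the \emph{density property} if its complete holomorphic fields generate a dense Lie subalgebra of the algebra of all holomorphic fields. The \emph{volume density property} is the same condition for the fields preserving a holomorphic volume form \cite{Varolin}. A smooth affine variety is \emph{flexible} if the fields of its algebraic $(\C,+)$-actions span every tangent space.

\begin{maintheorem}\label{thm:general}
Let $X$ be a Stein manifold of dimension at least two.
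\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ is an RR-space, every injection between tame sets extends to a product of two flow maps of fields with first integrals.
\item If $X$ is an RR-space and a flexible affine variety, some flow map $\tau$ satisfies Theorem~\textup{\ref{thm:main}(a)--(c)} with $\Gamma=\Aut(X)$.
\item Suppose that $X$ has the density property and $\Gamma=\Aut(X)$, or that $(X,\omega)$ has the volume density property and $\Gamma=\Aut(X,\omega)$. Then $\Gamma$ is an RR-group, and every injection between $\Gamma$-tame sets extends to a product of two time-one maps of flows in $\Gamma$. Such an $X$ is an RR-space if and only if some nonzero complete field on it has a first integral.
\end{enumerate}
\end{maintheorem}

Under the density property, Andrist and Ugolini proved that any two strongly tame sets are equivalent \cite[Proposition~2.4]{AndristUgolini}. The proof of (c) uses the same approximation theorem as theirs, but it starts from a counting condition.

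\subsection{Conjugating one flow}
The method is visible on the quadric $xy=z^2+1$. For an entire function $h$, the map
\[
 \tau(x,y,z)=(e^{h(z)}x,\ e^{-h(z)}y,\ z)
\]
is a volume-preserving flow map. On the conic $z=j$, $j\in\N$, its orbits have $k$ points if $h(j)=2\pi i/k$. They are infinite and discrete if $h(j)>0$. We choose one orbit on each of these conics, so that every cardinality occurs infinitely often. The function $x+y+2z$ is proper on each conic and is invariant under a unipotent subgroup of $\SL_2$. If the orbits are far enough out, this function is proper on their union $S$, and then $S$ is tame.

Every partial injection of a countable set is isomorphic to a restriction of $\tau|_S$. When the countable set is tame, (R1) extends this isomorphism to an automorphism of $X$, which conjugates $\tau$ to the required map. Thus the interpolation is carried by the conjugating automorphism and does not add to the number of flows.

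The obstruction in Theorem~\ref{thm:sharp} comes from periodic points. On a surface, a periodic orbit of a field with a first integral lies in a tube of periodic orbits. A growth estimate shows that the tube meets one fixed discrete set at points that neither the flow map nor its inverse can send much farther out.

\subsection{Examples and consequences}
Theorem~\ref{thm:main} includes $\SL_2/H$ for all finite subgroups $H$. Theorem~\ref{thm:general} also applies to groups that are not semisimple.

\begin{corollary}\label{cor:homogeneous}
Let $X$ be a connected affine homogeneous space of a linear algebraic group, with $\dim X\ge2$. Then $X$ is an RR-space, two flow maps realize each injection between tame sets, and the complement of a tame or finite set is Oka. This includes $(\C^*)^n$ for $n\ge2$.
\end{corollary}

Let $\Autfl(X)$ be the group generated by flow maps, and $\Autvfl(X)$ the group generated by the flows preserving $\omega$. In \cite{Dvorsky}, weak and strong tameness are identified for each group containing one of these. The bound in Theorem~\ref{thm:general} allows different groups to be compared as well.

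\begin{corollary}\label{cor:groups}
On an RR-space, all groups between $\Autfl(X)$ and $\Aut(X)$ have the same tame sets, and these sets are strongly tame for each of the groups. On a Stein manifold of dimension at least two with the volume density property, the same holds for the groups between $\Autvfl(X)$ and $\Aut(X,\omega)$.
\end{corollary}

Some questions remain. The lower bound is proved only on surfaces and only for fields with a first integral. We do not decide whether one flow always suffices in higher dimension, or on the quadric when fields without first integrals are admitted. We also do not settle Winkelmann's conjecture that all smooth flexible affine varieties of dimension at least two are RR-spaces \cite[Section~2.6]{WinkelmannRR}.

Sections~\ref{sec:conj}--\ref{sec:bounds} prove Theorems~\ref{thm:main} and~\ref{thm:general} and the corollaries. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

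\section{Conjugation in an RR-group}\label{sec:conj}

In this section $X$ is a noncompact complex manifold, $\Gamma$ is an RR-group, and $B_n$ are the sets in (R2). The arguments transfer to tame sets the classical way of writing a permutation of $\N$ as a product of conjugates of a given one; compare \cite{SchreierUlam}.

\subsection{Adding a sparse sequence}
A union of two tame sets need not be tame. It is tame if the second set is sparse enough relative to the first.

\begin{lemma}\label{lem:padding}
Let $D$ be $\Gamma$-tame. There are compact sets $C_m$, with $C_1=\varnothing$, such that $D\cup\{z_m:m\in\N\}$ is $\Gamma$-tame whenever $z_m\notin C_m$ for all $m$.
\end{lemma}
\begin{proof}
Enumerate $D$ as $(d_m)$ and choose $\Psi\in\Gamma$ with $\Psi(d_m)\notin B_{2m}$. Put $C_m=\Psi^{-1}(B_{2m})$ for $m\ge2$. Apart from $\Psi(z_1)$, a point $\Psi(d_m)$ or $\Psi(z_m)$ can lie in $B_n$ only if $2m\le n-1$. So $B_n$ contains at most $n$ points of the image of the union. This image is $\Gamma$-tame by (R2), and hence so is the union.
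\end{proof}

\begin{lemma}\label{lem:larger}
Every group $\Gamma'$ with $\Gamma\subseteq\Gamma'\subseteq\Aut(X)$ is an RR-group.
\end{lemma}
\begin{proof}
Property (R2) is inherited. If $(d_m)$ enumerates a $\Gamma'$-tame set, some $\Psi\in\Gamma'$ satisfies $\Psi(d_m)\notin B_m$ for all $m$. The image is $\Gamma$-tame by (R2). Moving the source and the target of an injection in this way reduces (R1) for $\Gamma'$ to (R1) for $\Gamma$.
\end{proof}

\subsection{Two conjugates of any automorphism}

\begin{proposition}\label{prop:two}
Let $g\in\Aut(X)$, $g\ne\id$. Every injection $f:D\to E$ between $\Gamma$-tame sets extends to a product of two $\Gamma$-conjugates of $g$.
\end{proposition}
\begin{proof}
The fixed points of $g$ form a nowhere dense set. We can therefore choose points $a_m$ recursively so that $a_m,g(a_m)\notin B_{2m}$ and all the points $a_1,g(a_1),a_2,g(a_2),\ldots$ are distinct. These points form a $\Gamma$-tame set by (R2).

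Enumerate $D$ as $(x_m)$. Apply Lemma~\ref{lem:padding} to $D$ and to $E$. It gives a set $Z$ of distinct points $z_m\notin D\cup E$ for which both $D\cup Z$ and $E\cup Z$ are $\Gamma$-tame. By (R1) there are $\Theta_1,\Theta_2\in\Gamma$ with
\[
 \Theta_1(a_m)=x_m,\quad \Theta_1(g(a_m))=z_m,\qquad
 \Theta_2(a_m)=z_m,\quad \Theta_2(g(a_m))=f(x_m).
\]
Then $\Theta_1g\Theta_1^{-1}$ sends $x_m$ to $z_m$, and $\Theta_2g\Theta_2^{-1}$ sends $z_m$ to $f(x_m)$.
\end{proof}

\subsection{One conjugate of a universal automorphism}

\begin{definition}
An automorphism $\tau$ is \emph{$\Gamma$-universal} if some $\Gamma$-tame set $S$ with $\tau(S)=S$ contains infinitely many orbits of the group $\langle\tau\rangle$ of each cardinality $k\in\N\cup\{\infty\}$.
\end{definition}

\begin{proposition}\label{prop:one}
A $\Gamma$-universal automorphism $\tau$ satisfies statements \textup{(a)}, \textup{(b)}, and \textup{(c)} of Theorem~\ref{thm:main}.
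\end{proposition}
\begin{proof}
We begin with (b). Let $f:D\to E$ be injective, with $Y=D\cup E$ $\Gamma$-tame. Form the directed graph on $Y$ with an edge from $x$ to $f(x)$ for each $x\in D$. At most one edge enters and at most one edge leaves each vertex. Each component is therefore a finite cycle, possibly a loop, or a path indexed by an interval of $\Z$.

Assign distinct $\tau$-orbits in $S$ to the components: an orbit with $k$ points to a cycle of length $k$, and an infinite orbit to a path. Mapping each component along its orbit gives an injection $\iota:Y\to S$ with $\iota\circ f=\tau\circ\iota$ on $D$. By (R1), $\iota$ extends to some $\Psi\in\Gamma$. Then $\Psi^{-1}\tau\Psi$ extends $f$.

For (a), apply Lemma~\ref{lem:padding} to $\{p_m\}$. Put $R_1=0$, and choose $R_m>R_{m-1}+1$ with $C_m\subset\{\rho\le R_m\}$. If $\rho(x_m)>R_m$ for $m\ge2$, the set $\{x_m\}\cup\{p_m\}$ is $\Gamma$-tame, and (b) applies to $x_m\mapsto p_m$. Part (c) is Proposition~\ref{prop:two}.
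\end{proof}

\section{Flows with orbits of every length}\label{sec:universal}

We now construct universal flow maps. Fix a sequence $k_j\in\N\cup\{\infty\}$ that takes every value infinitely often.

\subsection{Complete flows from first integrals}
Let $V$ be a complete field with flow $u_t$ and first integral $r$, and let $h$ be entire. Then $h(r)V$ is complete, with flow $x\mapsto u_{th(r(x))}(x)$. If $V$ preserves $\omega$, so does $h(r)V$, because
\[
 \diver_\omega\bigl(h(r)V\bigr)=h(r)\diver_\omega V+V(h(r))=0.
\]
The following criterion is essentially Winkelmann's \cite[Section~5]{WinkelmannRR}.

\begin{lemma}\label{lem:criterion}
Let $V$ generate an algebraic $(\C,+)$-action $u_t$ on a smooth affine variety, with first integral $r$. Let $\Gamma$ contain the flows of all the fields $h(r)V$. Suppose that $S$ is infinite, that $V$ has no zero on $S$, and that $S\cap\{|r|\le R\}$ is finite for every $R$. Then $S$ is $\Gamma$-tame.
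\end{lemma}
\begin{proof}
The sets $S$ and $r(S)$ are discrete. Let compact sets $C_x$, $x\in S$, be given. Each map $t\mapsto u_t(x)$ with $x\in S$ is polynomial and nonconstant, hence proper. For $c\in r(S)$, there is thus a number $t_c$ with $u_{t_c}(x)\notin C_x$ for the finitely many $x\in S\cap r^{-1}(c)$. Choose an entire $h$ with $h(c)=t_c$ on $r(S)$, and take the flow map of $h(r)V$.
\end{proof}

\subsection{Homogeneous spaces}

\begin{proposition}\label{prop:universal}
Let $X=G/H$ and $\Gamma$ be as in Theorem~\ref{thm:main}. Then $\dim X\ge2$. There is a complete field $W$ with a regular first integral, preserving all $G$-invariant volume forms, whose flow map is $\Gamma$-universal.
\end{proposition}
\begin{proof}
The variety $X$ is affine because $H$ is reductive. Choose a nontrivial irreducible $G$-submodule $M\subset\C[X]$. The root subgroups generate $G$, so some homomorphism $\SL_2\to G$ acts nontrivially on $M$. Let $\lambda:\C^*\to G$ be its restriction to the diagonal torus, and let $A_0$ be the image of the upper unipotent group. The extreme weights of $\lambda$ on $M$ are $\pm e$ for some $e>0$.

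Take a nonzero $A_0$-invariant function in $M$. Its $G$-translates span $M$, and $G$ is an irreducible variety. Hence one translate $r$ has nonzero components in both extreme weight spaces:
\[
 r(\lambda(s)x)=\sum_{n=-e}^{e}s^nr_n(x),\qquad r_er_{-e}\not\equiv0.
\]
The function $r$ is invariant under a conjugate $A$ of $A_0$. This group acts nontrivially on $M$, so its fixed set $X^A$ is a proper subvariety.

Put $\Omega=\{r_er_{-e}\ne0\}$. For $x\in\Omega$, the map $s\mapsto r(\lambda(s)x)$ is proper from $\C^*$ to $\C$. The $\lambda$-orbit of $x$ is therefore closed and has finite stabilizer. It is isomorphic to $\C^*$, which has no nontrivial algebraic $(\C,+)$-action, so it is not all of $X$. Thus $\dim X\ge2$, and $\Omega$ contains at least two closed $\lambda$-orbits. Invariants of a reductive group separate closed orbits. Hence there is a nonconstant $\lambda$-invariant regular function $q$.

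Choose $y_j\in\Omega\setminus X^A$ so that the values $q(y_j)$ are distinct and tend to infinity. Let $n_j$ be the order of the stabilizer of $y_j$ in $\C^*$. The orbit of $y_j$ meets $X^A$ in a finite set, so there is $N_j>1$ with
\begin{equation}\label{eq:far}
 |r(\lambda(s)y_j)|>j\quad\text{and}\quad\lambda(s)y_j\notin X^A
 \qquad\text{if }|s|\ge N_j\text{ or }|s|\le N_j^{-1}.
\end{equation}
Choose an entire function $h$ with
\[
 h(q(y_j))=\begin{cases}2\pi i/(n_jk_j),&k_j<\infty,\\ 2\log N_j,&k_j=\infty.\end{cases}
\]
Let $W$ be $h(q)$ times the generator of $t\mapsto\lambda(e^t)$. It is complete, annihilates $q$, and preserves every $G$-invariant volume form. Its flow map is $\tau(x)=\lambda(e^{h(q(x))})x$.

Let $S_j$ be the $\tau$-orbit of $\lambda(N_j)y_j$. If $k_j<\infty$, it consists of exactly $k_j$ points $\lambda(s)y_j$ with $|s|=N_j$. If $k_j=\infty$, it consists of the distinct points $\lambda(N_j^{2l+1})y_j$, $l\in\Z$. The sets $S_j$ are disjoint because $q$ separates them. The function $r$ is proper on each $S_j$, and \eqref{eq:far} holds at every point of $S_j$. Lemma~\ref{lem:criterion}, applied to $A$ and $r$, shows that $\bigcup_jS_j$ is $\Gamma$-tame.
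\end{proof}

\subsection{Flexible varieties}
On a flexible variety no torus action is given. We obtain the periodic orbits from overshears in the sense of \cite{AndersenLempert}.

\begin{proposition}\label{prop:flexible}
Every smooth flexible affine variety $X$ of dimension $n\ge2$ has an $\Aut(X)$-universal flow map.
\end{proposition}
\begin{proof}
Choose fields $V,V'$ of algebraic $(\C,+)$-actions that are linearly independent at some point. The kernel of each in $\C[X]$ has transcendence degree $n-1$ \cite[Chapter~1]{Freudenburg}. At a general point, the differentials of the functions in $\ker V'$ therefore have common kernel $\C V'$. So there is $r\in\ker V'$ with $Vr\not\equiv0$. Choose a nonconstant $q\in\ker V$. By local nilpotency there is $s\in\C[X]$ such that $a=Vs$ is nonzero and $Va=0$.

Choose points $y_j$ at which $a$, $Vr$, and $V'$ do not vanish, with distinct values $q(y_j)\to\infty$. The $V$-orbit $L_j$ of $y_j$ is an affine line with coordinate $s$, and $r|_{L_j}$ is a nonconstant polynomial in $s$. Choose $N_j>0$ so that $|r|>j$ and $V'\ne0$ on $L_j\cap\{|s|\ge N_j\}$.

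Let $u_t$ be the flow of $V$. For entire $h_0,h_1$, the field $W=(h_1(q)s+h_0(q))V$ is complete. Indeed, its flow is $x\mapsto u_{b(t,x)}(x)$, where $b$ solves the linear equation
\[
 \partial_tb=h_1(q)(s+ab)+h_0(q),\qquad b(0,x)=0,
\]
with $q,s,a$ evaluated at $x$. The functions $q$ and $a$ are constant on $L_j$. By interpolation at the values $q(y_j)$, we can therefore arrange that
\[
 W|_{L_j}=\frac{2\pi i}{k_j}\,s\,\partial_s\quad(k_j<\infty),\qquad
 W|_{L_j}=2N_j\,\partial_s\quad(k_j=\infty).
\]
Under the flow map, the orbit of the point $s=N_j$ of $L_j$ has cardinality $k_j$, is discrete, and lies in $\{|s|\ge N_j\}$. Lemma~\ref{lem:criterion}, applied to $V'$ and $r$, shows that the union of these orbits is tame.
\end{proof}

\section{Sparse sets and the density properties}\label{sec:density}

In this section $X$ is Stein of dimension at least two. Either $X$ has the density property and $\Gamma=\Aut(X)$, or $(X,\omega)$ has the volume density property and $\Gamma=\Aut(X,\omega)$. We prove that $\Gamma$ is an RR-group.

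Fix a complete Riemannian distance $d$ and a smooth strictly plurisubharmonic exhaustion $\rho$, and put $X_r=\{\rho\le r\}$. Here a \emph{convex set} is a compact $\OO(X)$-convex set. The sets $X_r$ are convex, and so is the union of a convex set with a finite set.

\subsection{Moving finitely many points}
We use the following consequence of Anders\'en--Lempert theory.

\begin{lemma}\label{lem:AL}
Let $K$ be convex, let $F\subset K$ be finite, and let $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_n)$ be two tuples of distinct points of $X\setminus K$. There are elements of $\Gamma$, arbitrarily close to the identity on $K$, that fix $F$ pointwise and send each $a_j$ to $b_j$.
\end{lemma}

For $n=1$ this is due to Varolin \cite{VarolinII}; see \cite[Proposition~2.1 and Remark~2.2]{KKsurvey} for this formulation and for the volume-preserving case. In general one moves the points one at a time, by way of an auxiliary tuple disjoint from the given ones. At each move the other points are added to $K$ and to $F$.

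With the compact-open topology, $\Gamma$ is a Polish group. By Lemma~\ref{lem:AL} it acts transitively on the manifold of $n$-tuples of distinct points. Effros's theorem says that the orbit maps of a continuous transitive action of a Polish group on a Polish space are open \cite{Effros}. This gives the next lemma.

\begin{lemma}\label{lem:correction}
Let $F\subset X$ be finite, and let $\theta_l\in\Gamma$ converge to the identity on $F$. There are $\beta_l\in\Gamma$ with $\beta_l\to\id$ and $\beta_l\theta_l=\id$ on $F$.
\end{lemma}

\subsection{Moving a sparse set}
Call a discrete set $D$ \emph{movable} if, for every convex set $K$ and every compact set $L$, there are $\theta\in\Gamma$, arbitrarily close to the identity on $K$, with
\[
 \theta=\id\ \text{ on }D\cap K,\qquad \theta(D\setminus K)\cap L=\varnothing.
\]
This property is invariant under $\Gamma$.

\begin{lemma}\label{lem:gaps}
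There are numbers $r_n\uparrow\infty$ such that every set $D$ with $\#(D\cap X_{r_n})\le n$ for all $n$ is movable.
\end{lemma}
\begin{proof}
Enumerate the triples $(s,s',l)$, where $0<s<s'$ are rational and $l\in\N$. We claim that for $n\in\N$ and $r>0$ there is a number $\gamma_n(r)>r$ with the following property. For each of the first $n$ triples and each set $P\subset\{s'\le\rho\le r\}$ of at most $n$ points, some $\theta\in\Gamma$ satisfies
\begin{equation}\label{eq:uniform}
 d(\theta(x),x)<1/l\ \text{ on }X_s,\qquad
 \theta(P)\cap X_l=\varnothing,\qquad
 \theta^{-1}(X_l)\subset X_{\gamma_n(r)}.
\end{equation}
Regard a nonempty $P$ as a point of the compact space $\{s'\le\rho\le r\}^n$, with repetitions allowed. Lemma~\ref{lem:AL} gives a map with the first two properties, and the same map has them for all nearby tuples. Thus finitely many maps suffice, including the identity for $P=\varnothing$. Choose $\gamma_n(r)$ so that they all have the third property.

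Put $r_{n,0}=n$ and $r_{n,j+1}=\gamma_n(r_{n,j})$, and choose an increasing sequence $r_n\ge r_{n,n+1}$. Let $D$ satisfy the counting inequalities, and let $(s,s',l)$ be the $n$th triple. One of the $n+1$ shells $\{r_{n,j}<\rho\le r_{n,j+1}\}$, $0\le j\le n$, contains no point of $D$. Apply \eqref{eq:uniform} with $r=r_{n,j}$ and $P=D\cap\{s'\le\rho\le r\}$. The points of $D$ with $\rho>r$ lie outside $X_{\gamma_n(r)}$, so the resulting map $\theta$ satisfies
\begin{equation}\label{eq:tail}
 d(\theta(x),x)<1/l\ \text{ on }X_s,\qquad
 \theta(D\cap\{\rho\ge s'\})\cap X_l=\varnothing.
\end{equation}

Now let $K$ and $L$ be given. Choose rationals $0<s<s'$ such that $K\subset X_s$ and $D$ misses $\{s<\rho<s'\}$, and put $F=D\cap X_s$. By Lemma~\ref{lem:AL}, there is $\alpha\in\Gamma$, as close to the identity on $K$ as we wish, that fixes $D\cap K$ and sends $F\setminus K$ outside $L$. For each $l$ choose $\theta_l$ as in \eqref{eq:tail}, and then choose $\beta_l$ by Lemma~\ref{lem:correction}. The maps $\alpha\beta_l\theta_l$ agree with $\alpha$ on $F$ and converge to $\alpha$ uniformly on $K$. For large $l$ we have $\beta_l^{-1}\alpha^{-1}(L)\subset X_l$, so they send $D\setminus F$ outside $L$.
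\end{proof}

\subsection{Extending a bijection}

\begin{lemma}\label{lem:backforth}
Every bijection $f:D\to E$ between movable sets extends to an element of $\Gamma$.
\end{lemma}
\begin{proof}
A \emph{stage} for $f$ is a pair $(\Phi,K)$, with $\Phi\in\Gamma$ and $K$ convex, such that
\[
 \Phi=f\ \text{ on }D\cap K,\qquad E\cap\Phi(K)=f(D\cap K).
\]
In this case $(\Phi^{-1},\Phi(K))$ is a stage for $f^{-1}$.

Let $(\Phi,K)$ be a stage, and let $L\supset\Phi(K)$ be convex. We claim that there are $\Phi'\in\Gamma$, arbitrarily close to $\Phi$ on $K$, for which $(\Phi',\Phi'^{-1}(L))$ is a stage. The set $P=f^{-1}(E\cap L)$ is finite and contains $D\cap K$. For $x\in P\setminus K$, neither $\Phi(x)$ nor $f(x)$ lies in $\Phi(K)$. Lemma~\ref{lem:AL} therefore gives $\alpha\in\Gamma$, close to the identity on $\Phi(K)$, with $\alpha\Phi=f$ on $P$. Apply movability of $D$ to the convex set $K\cup P$ and the compact set $(\alpha\Phi)^{-1}(L)$, and let $\theta$ be the resulting map. Then $\Phi'=\alpha\Phi\theta$ equals $f$ on $P$ and sends $D\setminus P$ outside $L$. This proves the claim.

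Start from $(\id,\varnothing)$ and apply the claim alternately to $f$ and to $f^{-1}$. At step $j$, take a convex set whose interior contains $X_j$ and the current target set. With sufficiently close approximations, we obtain stages $(\Phi_j,K_j)$ such that both $K_j$ and $L_j=\Phi_j(K_j)$ exhaust $X$, each set lying in the interior of the next.

By Rouch\'e's theorem, uniform approximation of an automorphism on a compact set implies uniform approximation of its inverse on compact subsets of the interior of the image. We may therefore also require
\[
 d(\Phi_{j+1},\Phi_j)<2^{-j}\ \text{ on }K_{j-1},\qquad
 d(\Phi_{j+1}^{-1},\Phi_j^{-1})<2^{-j}\ \text{ on }L_{j-1}.
\]
Then $\Phi_j$ and $\Phi_j^{-1}$ converge locally uniformly to mutually inverse holomorphic maps. The limit of $\Phi_j$ belongs to $\Gamma$ and extends $f$.
\end{proof}

\begin{proposition}\label{prop:density}
The group $\Gamma$ is an RR-group.
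\end{proposition}
\begin{proof}
Put $B_n=X_{r_n}$. If $(x_m)$ enumerates a $\Gamma$-tame set, some element of $\Gamma$ sends each $x_m$ outside $B_m$. By Lemma~\ref{lem:gaps}, every $\Gamma$-tame set is therefore movable. The image of an injection between $\Gamma$-tame sets is again $\Gamma$-tame, so Lemma~\ref{lem:backforth} gives (R1).

Let $D$ be infinite, with $\#(D\cap B_n)\le n$ for all $n$. All its subsets satisfy the same inequalities and are movable. By Lemma~\ref{lem:backforth}, $D$ is strongly $\Gamma$-tame. This gives (R2).
\end{proof}

\section{Flow bounds and the RR property}\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (a), choose a nonzero complete field with a first integral. After multiplication by a suitable constant, its flow map is not the identity. Apply Proposition~\ref{prop:two}; the conjugate fields again have first integrals. Part (b) follows from Propositions~\ref{prop:flexible} and~\ref{prop:one}.

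In (c), $\Gamma$ is an RR-group by Proposition~\ref{prop:density}. The density hypothesis provides a nonzero complete field whose flow lies in $\Gamma$, and Proposition~\ref{prop:two} applies as before. By Lemma~\ref{lem:larger}, $\Aut(X)$ is an RR-group in both cases. The only remaining RR axiom is the existence of a nonzero complete field with a first integral.
\end{proof}

For homogeneous spaces we use a theorem of Kaliman and Kutzschebauch \cite[Theorem~1.3]{KKhom}. A connected affine homogeneous space of a linear algebraic group has the algebraic density property unless it is a line or a torus. It has the algebraic volume density property with respect to any invariant algebraic volume form. These properties imply their holomorphic counterparts; for the volume case see \cite{KKvolume}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:universal} and its proof, $X$ has dimension at least two and carries a nontrivial algebraic $(\C,+)$-action. So it is neither a line nor a torus, and Proposition~\ref{prop:density} shows that both choices of $\Gamma$ are RR-groups. Let $W$ be the field of Proposition~\ref{prop:universal}. It is nonzero and has a first integral, so $X$ is an RR-space. Proposition~\ref{prop:one} gives (a)--(c).
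\end{proof}

For connected $H$, the fact that $\Gamma$ is an RR-group is contained in \cite{Dvorsky}. In that case Section~\ref{sec:density} is not needed.

\begin{proof}[Proof of Corollary~\ref{cor:homogeneous}]
We may assume that the acting group is connected and acts effectively. If it contains a one-parameter unipotent subgroup, the field of this subgroup has a first integral because $\dim X\ge2$. Then $X$ is not a torus and has the density property. Otherwise the group is a torus, and $X\simeq(\C^*)^n$. This space has the volume density property, and the complete field $z_1\partial_{z_1}$ has the first integral $z_2$. In both cases Theorem~\ref{thm:general}(c) shows that $X$ is an RR-space, and Theorem~\ref{thm:general}(a) gives the bound. In an RR-space, complements of tame or finite sets are Oka \cite[Theorem~2.2(iii)]{WinkelmannRR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
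A set that is tame for one of the groups is tame for the largest one. By Theorem~\ref{thm:general}(a) or (c), it is strongly tame for the smallest one, and hence for all of them.
\end{proof}

\section{A bijection that requires two flows}\label{sec:sharp}

Let $X\subset\C^N$ be a smooth affine surface with an algebraic volume form $\omega$, and let $|\cdot|$ be the Euclidean norm. The form $\omega$ is the restriction of a polynomial two-form on $\C^N$. For a holomorphic map $F$ from a domain in $\C^2$ to $X$, define $J_F$ by $F^*\omega=J_F\,d\zeta_1\wedge d\zeta_2$.

\subsection{A discrete test set}
The following lemma adapts the construction of unavoidable sets by Rosay and Rudin \cite[Section~4]{RosayRudin}. Let $\mathbb D$ be the unit disc, and put $\Sigma_k=\{x\in X:k-1\le|x|\le k\}$.

\begin{lemma}\label{lem:net}
For each $k\in\N$ there is a finite set $A_k\subset\Sigma_k$ that meets the image of every holomorphic map $F:\mathbb D^2\to X$ with
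\[
 F(0)\in\Sigma_k,\qquad |F|\le2k,\qquad |J_F(0)|\ge e^{-k^3}.
\]
\end{lemma}
\begin{proof}
These maps form a compact family by Montel's theorem. Each member $F$ is locally biholomorphic at $0$, so all maps in a neighborhood of $F$ take the value $F(0)$. Finitely many such neighborhoods cover the family. Let $A_k$ consist of the corresponding values.
\end{proof}

We fix these sets, and enlarge them if necessary so that $A_k\ne\varnothing$ whenever $\Sigma_k\ne\varnothing$. Their union $A$ is infinite and discrete.

\subsection{Flows with a periodic point}

\begin{proposition}\label{prop:obstruction}
Let $\Phi$ be the flow map of a complete field $W$ on $X$ with a first integral. Suppose that $\Phi$ has a periodic point that is not fixed. Then, for infinitely many $k$, some $a\in A_k$ satisfies
\[
 |\Phi(a)|\le2k\qquad\text{and}\qquad|\Phi^{-1}(a)|\le2k.
\]
\end{proposition}

The proof uses two lemmas. The first produces a holomorphic period function, as in Suzuki's study of flows with orbits of type $\C^*$ \cite{Suzuki}. The second is an estimate of Bernstein type.

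\begin{lemma}\label{lem:tube}
Under the hypotheses of Proposition~\ref{prop:obstruction}, there are a disc $\Delta\supset\{|c|\le2\}$, a holomorphic function $\nu$ on $\Delta$ that is real for real $c$, and a locally biholomorphic map $\Pi:\Delta\times\C\to X$ such that
\begin{equation}\label{eq:tube}
 \Pi(c,w+1)=\Pi(c,w),\qquad \Phi^{\pm1}(\Pi(c,w))=\Pi(c,w\pm\nu(c)).
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi_t$ be the flow and $\psi$ a first integral. Suppose that $\phi_\ell(o)=o\ne\phi_1(o)$, with $\ell\in\N$. Then $W(o)\ne0$. Choose a germ of a curve $\gamma$ transverse to $W$, with $\gamma(0)=o$. The map $(c,t)\mapsto\phi_t(\gamma(c))$ is a chart at $o$. Hence $\psi\circ\gamma$ is nonconstant, and
\[
 \phi_\ell(\gamma(c))=\phi_{\delta(c)}(\gamma(\eta(c)))
\]
for holomorphic germs $\delta,\eta$ vanishing at $0$.

We have $\psi\circ\gamma\circ\eta=\psi\circ\gamma$. In a coordinate in which $\psi\circ\gamma=\psi(o)+c^n$, the germ $\eta$ is thus multiplication by an $n$th root of unity. Replacing $\ell$ by $n\ell$ replaces $\eta$ by its $n$th iterate, so we may assume $\eta=\id$. Then $\ell-\delta(c)$ is a period of the orbit through $\gamma(c)$. Put $\nu=1/(\ell-\delta)$, and note that $\nu(0)$ is real.

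If $\nu$ is constant, rescale $c$. Otherwise, the open mapping theorem gives a point $c_1$ near $0$ with $\nu(c_1)\in\R$ and $\nu'(c_1)\ne0$. We then take $(\nu-\nu(c_1))/\varepsilon$, with $\varepsilon>0$ small, as the new parameter near $c_1$. In both cases $\gamma$ and $\nu$ are defined on a disc $\Delta$ as required, $\gamma$ is transverse to $W$ there, and $\nu$ has no zeros and is real for real $c$. Set
\[
 \Pi(c,w)=\phi_{w/\nu(c)}(\gamma(c)).
\]
This map satisfies \eqref{eq:tube}. It is locally biholomorphic because $\gamma$ is transverse to $W$ and the flow preserves $W$.
\end{proof}

Let $\sigma\ge0$ be the Green function of $\C\setminus[-1,1]$ with pole at infinity, extended by zero to the segment. It is continuous, harmonic off the segment, and given by $2\cosh\sigma(c)=|c-1|+|c+1|$. This formula implies
\begin{equation}\label{eq:green}
 \{\sigma\le1\}\subset\{|c|<2\},\qquad \sigma(c)^2\le2\dist(c,[-1,1]).
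\end{equation}
Define
\[
 m(t)=\max\{|\Pi(c,w)|:c\in[-1,1],\ |\Im w|\le t\}.
\]
The maximum exists by periodicity, and $m$ is nondecreasing. Since $\Pi(0,\cdot)$ is nonconstant, it has a nonzero Fourier coefficient of nonzero index. Hence $m(t)\ge\kappa e^{2\pi t}$ for some $\kappa>0$.

\begin{lemma}\label{lem:bernstein}
For all sufficiently large $t$,
\[
 |\Pi(c,w)|\le m(t)\qquad\text{if }\sigma(c)\le1\text{ and }|\Im w|\le t(1-\sigma(c)).
\]
\end{lemma}
\begin{proof}
By periodicity and the maximum principle in $w$, it suffices to bound the continuous function
\[
 v(c)=\max_{\xi\in\R,\ \pm}\bigl|\Pi\bigl(c,\xi\pm it(1-\sigma(c))\bigr)\bigr|
\]
on $\{\sigma\le1\}$. Locally in $\{0<\sigma<1\}$, write $t(1-\sigma)=\Im\chi$ with $\chi$ holomorphic. Then $v(c)=\max_{\xi,\pm}|\Pi(c,\xi\pm\chi(c))|$, so $v$ is subharmonic there. On $\{\sigma=0\}$ we have $v\le m(t)$. On $\{\sigma=1\}$ the function $v$ is bounded independently of $t$. Since $m(t)\to\infty$, the maximum principle gives the result.
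\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
There are arbitrarily large $t$ with
\begin{equation}\label{eq:borel}
 m\bigl(t+1/m(t)\bigr)\le2m(t).
\end{equation}
This is Borel's growth lemma. If it failed for all $t\ge t_0$, the sequence $t_{j+1}=t_j+1/m(t_j)$ would satisfy $m(t_j)\ge2^jm(t_0)$ and would therefore be bounded, which is absurd.

Take a large $t$ satisfying \eqref{eq:borel}, and put $k=\lceil m(t)\rceil$. Then $t+1\le k$ and $m(t+1/k)\le2k$. Choose $c_0\in[-1,1]$ and $w_0$ with $|\Im w_0|\le t$ and $|\Pi(c_0,w_0)|=m(t)$. Thus $\Pi(c_0,w_0)\in\Sigma_k$. Below, $C_1,C_2,C_3$ are positive constants independent of $t$.

We first bound $\Pi$ and $\Phi^{\pm1}\circ\Pi$ on
\[
 U=\{(c,w):|c-c_0|<k^{-6},\ |\Im w|<t+1/(2k)\}.
\]
On this set $|\Im\nu(c)|\le C_1k^{-6}$, because $\nu(c_0)$ is real. Also $\sigma(c)\le\sqrt2\,k^{-3}$ by \eqref{eq:green}. For $j\in\{-1,0,1\}$ and large $k$, it follows that
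\[
 |\Im(w+j\nu(c))|\le t+\frac1{2k}+\frac{C_1}{k^6}
 \le t+\frac1k-\frac{\sqrt2}{k^2}
 \le\Bigl(t+\frac1k\Bigr)(1-\sigma(c)).
\]
Lemma~\ref{lem:bernstein} and \eqref{eq:tube} now give
\begin{equation}\label{eq:bounded}
 |\Pi|\le2k,\qquad |\Phi\circ\Pi|\le2k,\qquad|\Phi^{-1}\circ\Pi|\le2k\qquad\text{on }U.
\end{equation}

Next we bound the Jacobian from below. Put $R=t+1/(4k)$. The form $\omega$ has polynomial coefficients, so Cauchy's estimates on $U$ give $|J_\Pi(c_0,w)|\le k^{C_2}$ for $|\Im w|\le R$. Since $J_\Pi$ has no zeros, the function
\[
 u(w)=C_2\log k-\log|J_\Pi(c_0,w)|
\]
is harmonic and nonnegative on this strip. By periodicity and compactness, $|J_\Pi|$ has a positive lower bound on $[-1,1]\times\R$. Hence $u\le C_3\log k$ on $\R$. Harnack's inequality in the disc of radius $R$ about $\Re w_0$ gives
\[
 u(w_0)\le\frac{R+t}{R-t}\,C_3\log k\le8C_3k^2\log k.
\]

Define $F(\zeta)=\Pi\bigl((c_0,w_0)+k^{-6}\zeta\bigr)$ on $\mathbb D^2$. Its image lies in $\Pi(U)$, and for large $k$,
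\[
 |J_F(0)|\ge k^{-12}\exp(-8C_3k^2\log k)\ge e^{-k^3}.
\]
By Lemma~\ref{lem:net}, $\Pi(U)$ contains a point $a\in A_k$. The conclusion follows from \eqref{eq:bounded}.
\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The form $\omega=dx\wedge dz/x=-dy\wedge dz/y$ extends to an algebraic volume form on $X=\{xy=p(z)\}$. The fields
\[
 V^+=x\partial_z+p'(z)\partial_y,\qquad V^-=y\partial_z+p'(z)\partial_x
\]
generate algebraic $(\C,+)$-actions with first integrals $x$ and $y$, respectively. They have no zeros because the roots of $p$ are simple. They preserve $\omega$, since their contractions with $\omega$ are $-dx$ and $dy$.

Divide $X$ into $X^+=\{|x|\ge|y|\}$ and $X^-=\{|x|<|y|\}$. The map $(x,y):X\to\C^2$ is proper. Hence $x$ is proper on every discrete set that lies in $X^+$ apart from finitely many points, and likewise for $y$ and $X^-$. By Lemma~\ref{lem:criterion}, all infinite sets of these two kinds are $\Aut(X,\omega)$-tame.

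For each $a\in A$ choose a point $a^*\notin A$ in the part $X^\pm$ that does not contain $a$, with
\[
 |a^*|>2|a|+2.
\]
Choose these points pairwise distinct. They form a discrete set. Each pair $\{a,a^*\}$ has one point in $X^+$ and one in $X^-$; let $f$ send the first to the second. Take two further points $o\ne o'$, and let $f$ interchange them. The domain of $f$ is an infinite discrete subset of $X^+\cup\{o,o'\}$, and its image is an infinite discrete subset of $X^-\cup\{o,o'\}$. So $f$ is a bijection between $\Aut(X,\omega)$-tame sets.

Let $\Phi$ be an automorphism extending $f$. Then $o$ has period two. For every $k$ and every $a\in A_k$, one of the points $\Phi(a)$, $\Phi^{-1}(a)$ is $a^*$, and $|a^*|>2k$. By Proposition~\ref{prop:obstruction}, $\Phi$ is not the flow map of a field with a first integral.

It remains to see that a nonzero field $W$ preserving $\omega$ has a first integral. Write $p(z)=(z-z_0)p_1(z)$. The map
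\[
 (x,v)\longmapsto\bigl(x,\ v\,p_1(z_0+xv),\ z_0+xv\bigr)
\]
identifies $\C^2$ with a Zariski-open subset of $X$, so $X$ is simply connected. The contraction of $\omega$ with $W$ is a nonzero closed holomorphic one-form. It therefore equals $d\psi$ for a nonconstant holomorphic function $\psi$, and $W\psi=\omega(W,W)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AndersenLempert}
E.~Anders\'en and L.~Lempert,
\emph{On the group of holomorphic automorphisms of $\C^n$},
Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{AndristUgolini}
R.~B. Andrist and R.~Ugolini,
\emph{A new notion of tameness},
J. Math. Anal. Appl. \textbf{472} (2019), 196--215.

\bibitem{AndristUgoliniHom}
R.~B. Andrist and R.~Ugolini,
\emph{Tame sets in homogeneous spaces},
Transform. Groups \textbf{30} (2025), 1--18.

\bibitem{Dvorsky}
A.~Dvorsky,
\emph{Tame discrete sets on affine semisimple homogeneous spaces},
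preprint (2026), arXiv:2610.05479.

\bibitem{Effros}
E.~G. Effros,
\emph{Transformation groups and $C^*$-algebras},
Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem{Freudenburg}
G.~Freudenburg,
\emph{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed.,
Encyclopaedia of Mathematical Sciences, vol.~136, Springer, Berlin, 2017.

\bibitem{KKvolume}
S.~Kaliman and F.~Kutzschebauch,
\emph{Algebraic volume density property of affine algebraic manifolds},
Invent. Math. \textbf{181} (2010), 605--647.

\bibitem{KKsurvey}
S.~Kaliman and F.~Kutzschebauch,
\emph{On the present state of the Anders\'en--Lempert theory},
in \emph{Affine Algebraic Geometry}, CRM Proc. Lecture Notes, vol.~54,
Amer. Math. Soc., Providence, RI, 2011, pp.~85--122; arXiv:1003.3434.

\bibitem{KKhom}
S.~Kaliman and F.~Kutzschebauch,
\emph{Algebraic (volume) density property for affine homogeneous spaces},
Math. Ann. \textbf{367} (2017), 1311--1332; arXiv:1507.07604.

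\bibitem{RosayRudin}
J.-P. Rosay and W.~Rudin,
\emph{Holomorphic maps from $\C^n$ to $\C^n$},
Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{SchreierUlam}
J.~Schreier and S.~Ulam,
\emph{\"Uber die Permutationsgruppe der nat\"urlichen Zahlenfolge},
Studia Math. \textbf{4} (1933), 134--141.

\bibitem{Suzuki}
M.~Suzuki,
\emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 517--546.

\bibitem{Varolin}
D.~Varolin,
\emph{The density property for complex manifolds and geometric structures},
J. Geom. Anal. \textbf{11} (2001), 135--160.

\bibitem{VarolinII}
D.~Varolin,
\emph{The density property for complex manifolds and geometric structures II},
Internat. J. Math. \textbf{11} (2000), 837--847.

\bibitem{WinkelmannStein}
J.~Winkelmann,
\emph{Tame discrete subsets in Stein manifolds},
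J. Aust. Math. Soc. \textbf{107} (2019), 110--132.

\bibitem{WinkelmannGroups}
J.~Winkelmann,
\emph{Tame discrete sets in algebraic groups},
Transform. Groups \textbf{26} (2021), 1487--1519.

\bibitem{WinkelmannRR}
J.~Winkelmann,
\emph{Rosay--Rudin-Spaces, Tame Sets and Danielewski Surfaces},
preprint (2023), arXiv:2309.07678.

\end{thebibliography}
\end{document}
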